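\documentclass[a4paper,11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Fs}{\mathsf{F}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Is}{\mathsf{I}}
\newcommand{\From}{\Leftarrow}
\newcommand{\Da}{\Downarrow}
\newcommand{\pto}{\rightrightarrows}
\newcommand{\us}{\,\vec{u}}
\newcommand{\CLCz}{{\textup{CL-pc}}}
\newcommand{\CLC}{{\textup{CL-pc}^1}}
\newcommand{\CLCp}{{\textup{CL-pc}^{\mathrm{L}}}}

\title{A short proof of confluence for Combinatory Logic\\
  with Boolean constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, self-contained proof of Czajka's theorem that the
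  conditional rewriting systems~$\CLC$ and~$\CLCp$ are confluent. The
  case of~$\CLC$ was problem~15 on the RTA list. The labeled calculus
  of the original proof is replaced by one evaluation relation on
  ordinary terms and a context lemma for it.
\end{abstract}

\section{Introduction}

Combinatory Logic with parallel conditional, $\CLCz$, has three rules
for the combinators and three for a conditional~$\Cs$ with truth
values~$\Ts$ and~$\Fs$:
\[
\begin{array}{rclcrclcrcl}
  \Is x &\to& x &\quad& \Ks x y &\to& x &\quad&
  \Ss x y z &\to& x z (y z) \\
  \Cs \Ts x y &\to& x && \Cs \Fs x y &\to& y && \Cs z x x &\to& x
\end{array}
\]
The last rule is not left-linear, and Klop~\cite{Klop1980} showed that
it destroys confluence. The system~$\CLC$ replaces this rule with
\[
  \Cs z x y \to x \quad\From\quad x = y
\]
where the condition asks that~$x$ and~$y$ be convertible in the very
system being defined. The system~$\CLCp$ replaces it with the two rules
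\[
  \Cs z x y \to x \quad\From\quad x = y
  \qquad\qquad
  \Cs z x y \to y \quad\From\quad x = y.
\]
Toyama asked in~1991 whether~$\CLC$ is
confluent~\cite[Problem~15]{DJK1991}. Czajka~\cite{Czajka2017} proved
that both systems are, and verified the proof for~$\CLC$ in~Coq. The
purpose of this paper is to prove the same theorem more
simply.\footnote{We include~$\Is$, as the original problem does. The
  text of~\cite{Czajka2017} leaves it out. To obtain that version,
  delete the constant~$\Is$ and its rules everywhere below.}

Such conditional linearizations were studied by
de~Vrijer~\cite{Vrijer1999} as a means of proving that a non-confluent
system has unique normal forms. For other approaches to that question
see~\cite{Chew1981,ManoOgawa2001,KahrsSmith2016}. De~Vrijer
established confluence of~$\CLCp$, using a model to show that~$\Ts$
and~$\Fs$ are not convertible. For~$\CLC$ one needs a stronger fact:
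every term convertible to~$\Fs$ reduces to~$\Fs$.

Nearly all of Czajka's proof, which is the only earlier one for~$\CLC$
known to us, is spent on this fact. It introduces terms with labels
and tuples, an infinite family of labeled $\Ss$-rules, several
auxiliary reduction relations and a six-part invariant, and it passes
through twenty lemmas and corollaries about them. Here the same fact
follows from one inductive definition and three short lemmas
(Lemmas~\ref{lem_sound}--\ref{lem_context}). We use no labels, models
or termination argument.

Several ingredients are borrowed. The division of the proof into two
stages is Czajka's, and so is the idea of keeping both branches of a
conditional under control when its test is ignored. Our evaluation
rules for~$\Cs$ resemble those of Plotkin's parallel
conditional~\cite{Plotkin1977}, with a convertibility condition added.
Lemma~\ref{lem_context} is a version of Milner's context
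lemma~\cite{Milner1977} (see also~\cite{JimMeyer1991}), proved by the
usual device of filling the head hole first. The second stage, which
goes through an auxiliary system without overlaps,
follows~\cite{Vrijer1999,Czajka2017}. What is new is the observation
that a context lemma for a suitable evaluation relation settles the
first stage. The proof below does not depend on any of the cited
results. Unlike Czajka's, it has not been machine-checked.

\section{Proof overview}\label{sec_overview}

We write~$\equiv$ for syntactic identity and~$\to^*$ for the reflexive
and transitive closure of~$\to$. The three systems have the same
convertibility relation~$=$ (Lemma~\ref{lem_conv}). So to show that
$t = \Fs$ implies $t \to_\CLC^* \Fs$, it is enough to find a property
of terms which holds of~$\Fs$, implies reducibility to~$\Fs$
in~$\CLC$, and is preserved by $\CLCz$-steps in both directions.

Reducibility to~$\Fs$ is itself awkward to use as this property.
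Suppose $x = y$ and we know the reduction
$\Cs \Fs x y \to_\CLC x \to_\CLC^* \Fs$. After the step
$\Cs \Fs x y \to_\CLCz y$ we need a reduction from~$y$ to~$\Fs$, and
the given one does not supply it.

We therefore define a more demanding relation $t \Da b$, read
``$t$ evaluates to the truth value~$b$''. Evaluation always acts at the
head of a term. Faced with a conditional, it may evaluate the test and
follow the selected branch. If the branches are convertible it may
instead ignore the test, but then it must evaluate \emph{both} of
them. Convertibility of the branches lets us read off a
$\CLC$-reduction (Lemma~\ref{lem_sound}), and evaluating both removes
the difficulty just described.

Invariance of~$\Da$ under $\CLCz$-steps at the head is then seen by
inspection (Lemma~\ref{lem_head}). A single induction extends it to
steps at any position (Lemma~\ref{lem_context}), treating contractions
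and expansions alike. Duplication by~$\Ss$, which is the reason for
the tuples in~\cite{Czajka2017}, needs no special treatment, because
our contexts may have any number of holes.

In the second stage we make the contraction of $\Cs z x y$
deterministic by choosing the branch~$y$ exactly when $z = \Fs$. The
resulting system is confluent by the textbook argument, and the first
stage shows that~$\CLC$ can simulate its steps.

\section{Definitions}\label{sec_definitions}

An \emph{atom} is a variable or one of the constants $\Is$, $\Ks$,
$\Ss$, $\Cs$, $\Ts$, $\Fs$. The set of variables is arbitrary and may
be empty. \emph{Terms} are built from atoms by application, which
associates to the left. Every term is uniquely of the form
$h t_1 \ldots t_n$ with~$h$ an atom, called its \emph{head}, and
$n \ge 0$. We abbreviate $t u_1 \ldots u_m$, where $m \ge 0$,
to~$t\us$. The letter~$b$ ranges over $\{\Ts,\Fs\}$.

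A \emph{context}~$P$ is built like a term, but may also contain any
number of occurrences of a new atom~$\Box$. Replacing all of them by a
term~$t$ gives the term~$P[t]$. Terms never contain~$\Box$.

The circularity in the conditional rules is resolved by levels, as
in~\cite{Czajka2017}.

\begin{definition}\label{def_levels}
  Let~$X$ be~$\CLC$ or~$\CLCp$. The system~$X_0$ has the rules of~$X$
  with the condition read as $x \equiv y$. The system~$X_{n+1}$ has
  the rules of~$X$ with the condition read as convertibility of~$x$
  and~$y$ in~$X_n$. The relation~$\to_X$ is the union of the
  relations~$\to_{X_n}$.
\end{definition}

From now on, $=$ always denotes convertibility in the unconditional
system~$\CLCz$. It is a congruence. The next lemma, due to
de~Vrijer~\cite{Vrijer1999}, shows that this agrees with the use
of~$=$ in the conditional rules.

\begin{lemma}\label{lem_conv}
  Let~$X$ be~$\CLC$ or~$\CLCp$. Then~$\to_X$ is the rewrite relation
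  obtained by reading the condition as convertibility in~$\CLCz$, and
  convertibility in~$X$ coincides with~$=$.
\end{lemma}

\begin{proof}
  The system~$X_0$ has the same steps as~$\CLCz$. Suppose that
  convertibility in~$X_n$ is~$=$. Then~$X_{n+1}$ has all the steps
  of~$\CLCz$, and each of its other steps replaces a subterm
  $\Cs z x y$, where $x = y$, by~$x$ or by~$y$. Since
  $\Cs z x y = \Cs z x x = x = y$, convertibility in~$X_{n+1}$ is
  again~$=$. Hence $X_1, X_2, \ldots$ all have the rewrite relation
  described in the statement, and it contains that of~$X_0$.
\end{proof}

\begin{definition}\label{def_eval}
  The \emph{evaluation} relation $t \Da b$ is defined inductively by
  the following rules, in which $x$, $y$, $z$ and the members
  of~$\vec{u}$ stand for arbitrary terms.
  \begin{gather*}
    \frac{}{b \Da b}\;(\mathrm{B})
    \qquad
    \frac{x\us \Da b}{\Is x\us \Da b}\;(\mathrm{I})
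    \qquad
    \frac{x\us \Da b}{\Ks x y\us \Da b}\;(\mathrm{K})
    \qquad
    \frac{x z (y z)\us \Da b}{\Ss x y z\us \Da b}\;(\mathrm{S})
    \\[2ex]
    \frac{z \Da \Ts \qquad x\us \Da b}
         {\Cs z x y\us \Da b}\;(\mathrm{C}_\Ts)
    \qquad
    \frac{z \Da \Fs \qquad y\us \Da b}
         {\Cs z x y\us \Da b}\;(\mathrm{C}_\Fs)
    \\[2ex]
    \frac{x\us \Da b \qquad y\us \Da b}
         {\Cs z x y\us \Da b}\;(\mathrm{C}_{=})
    \quad\text{provided } x = y
  \end{gather*}
\end{definition}

Only~$(\mathrm{B})$ applies to the terms~$\Ts$ and~$\Fs$, so neither
$\Ts \Da \Fs$ nor $\Fs \Da \Ts$ holds. Note also that, once~$b$ and the
length of~$\vec{u}$ are fixed, every rule has the shape
\begin{equation}\tag{$\star$}\label{eq_shape}
  \frac{e_1 \Da b_1 \quad \cdots \quad e_k \Da b_k}
       {c\, x_1 \ldots x_n \Da b}
\end{equation}
where $k, n \ge 0$, $c$ is a constant, $x_1,\ldots,x_n$ are
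\emph{pairwise distinct} metavariables, and each~$e_j$ is built from
them by application. In this notation the only side condition is
$x_2 = x_3$, in~$(\mathrm{C}_{=})$.

\section{Confluence proof}\label{sec_proof}

We begin with the three properties of evaluation announced in
Section~\ref{sec_overview}.

\begin{lemma}\label{lem_sound}
  If $t \Da b$ then $t \to_\CLC^* b$.
\end{lemma}

\begin{proof}
  Induction on the derivation; all reductions are in~$\CLC$. The
  case~$(\mathrm{B})$ is trivial. In $(\mathrm{I})$, $(\mathrm{K})$,
  $(\mathrm{S})$ and~$(\mathrm{C}_{=})$, the term in the conclusion
  reduces in one step to the term in the first premise.
  For~$(\mathrm{C}_{=})$ this uses the side condition and
  Lemma~\ref{lem_conv}. For~$(\mathrm{C}_\Ts)$ the inductive
  hypothesis gives
  $\Cs z x y\us \to^* \Cs \Ts x y\us \to x\us \to^* b$, and
  for~$(\mathrm{C}_\Fs)$ it gives
  $\Cs z x y\us \to^* \Cs \Fs x y\us \to y\us \to^* b$.
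\end{proof}

\begin{lemma}\label{lem_head}
  Let $l \to r$ be an instance of a rule of~$\CLCz$. Then for
  all~$\vec{u}$ and~$b$ we have $l\us \Da b$ if and only if
  $r\us \Da b$.
\end{lemma}

\begin{proof}
  We go through the rules of~$\CLCz$.
  \begin{itemize}
  \item If the head of~$l$ is $\Is$, $\Ks$ or~$\Ss$, then exactly one
    rule of Definition~\ref{def_eval} has the conclusion $l\us \Da b$,
    and its premise is $r\us \Da b$.
  \item Let $l \equiv \Cs \Ts x y$ and $r \equiv x$. Since
    $\Ts \Da \Fs$ fails, a derivation of $l\us \Da b$ ends
    with~$(\mathrm{C}_\Ts)$ or~$(\mathrm{C}_{=})$. Both have the
    premise $x\us \Da b$. For the converse use~$(\mathrm{C}_\Ts)$ and
    $\Ts \Da \Ts$.
  \item Let $l \equiv \Cs \Fs x y$ and $r \equiv y$. Since
    $\Fs \Da \Ts$ fails, a derivation of $l\us \Da b$ ends
    with~$(\mathrm{C}_\Fs)$ or~$(\mathrm{C}_{=})$. Both have the
    premise $y\us \Da b$. For the converse use~$(\mathrm{C}_\Fs)$ and
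    $\Fs \Da \Fs$.
  \item Let $l \equiv \Cs z x x$ and $r \equiv x$. Each of the three
    rules that can conclude $l\us \Da b$ has the premise $x\us \Da b$.
    For the converse use~$(\mathrm{C}_{=})$ and $x = x$. \qedhere
  \end{itemize}
\end{proof}

\begin{lemma}[Context lemma]\label{lem_context}
  Suppose that $s = t$, and that $s\us \Da b$ implies $t\us \Da b$ for
  all~$\vec{u}$ and~$b$. Then $P[s] \Da b$ implies $P[t] \Da b$ for
  all contexts~$P$ and all~$b$.
\end{lemma}

\begin{proof}
  Induction on the height of the derivation of $P[s] \Da b$, for
  all~$P$ and~$b$ at once. Write $P \equiv h P_1 \ldots P_n$ with~$h$
  an atom.

  \emph{Case 1: $h \not\equiv \Box$.} Then
  $P[s] \equiv h\, P_1[s] \ldots P_n[s]$, so the derivation ends with
  the instance $x_i := P_i[s]$ of a rule of shape~\eqref{eq_shape}
  with $c \equiv h$. Let~$Q_j$ be the context obtained from~$e_j$ by
  putting~$P_i$ for each~$x_i$. The premises of this instance are
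  $Q_j[s] \Da b_j$, so $Q_j[t] \Da b_j$ by the inductive hypothesis.
  These are the premises of the instance $x_i := P_i[t]$ of the same
  rule, whose conclusion is $P[t] \Da b$. If the rule
  is~$(\mathrm{C}_{=})$ then its side condition still holds, because
  $P_2[t] = P_2[s] = P_3[s] = P_3[t]$.

  \emph{Case 2: $h \equiv \Box$.} Let $P' \equiv s P_1 \ldots P_n$.
  Then $P'[s] \equiv P[s]$, and the head of~$P'$ is the head of~$s$,
  which is not~$\Box$. So Case~1 applies to~$P'$ with the same
  derivation, and gives $s\, P_1[t] \ldots P_n[t] \Da b$. By the
  assumption on~$s$ and~$t$ we get $t\, P_1[t] \ldots P_n[t] \Da b$,
  that is, $P[t] \Da b$.
\end{proof}

The three lemmas combine to complete the first stage.

\begin{lemma}\label{lem_normal}
  If $t = b$ then $t \to_\CLC^* b$. In particular, $\Ts \ne \Fs$.
\end{lemma}

\begin{proof}
  Every $\CLCz$-step has the form $P[l] \to P[r]$ with $l \to r$ an
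  instance of a rule. By Lemma~\ref{lem_head}, both pairs $(l,r)$ and
  $(r,l)$ satisfy the assumptions of Lemma~\ref{lem_context}. Hence
  $P[l] \Da b$ if and only if $P[r] \Da b$. As $b \Da b$, it follows
  that $t \Da b$ for every~$t$ convertible to~$b$, and then
  $t \to_\CLC^* b$ by Lemma~\ref{lem_sound}. Finally, $\Ts$ is a
  normal form, so it does not reduce to~$\Fs$.
\end{proof}

For the second stage we use a slight variant of the auxiliary system
of~\cite{Czajka2017}, in which the rules for~$\Cs$ exclude each other.
Its conditions refer to the fixed relation~$=$, so the definition is
not circular.

\begin{definition}\label{def_r}
  The system~$R$ consists of the rewrite rules for $\Is$, $\Ks$
  and~$\Ss$ together with
  \[
  \begin{array}{rclcl}
    \Cs z x y &\to& y &\quad\From\quad& z = \Fs, \\
    \Cs z x y &\to& x &\quad\From\quad&
      z \ne \Fs \,\land\, (z = \Ts \,\lor\, x = y).
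  \end{array}
  \]
\end{definition}

\begin{lemma}\label{lem_between}
  ${\to_\CLCz} \subseteq {\to_R} \subseteq {\to_\CLC^*}$.
\end{lemma}

\begin{proof}
  It suffices to consider root steps by the rules for~$\Cs$. We have
  $\Cs \Fs x y \to_R y$ by the first rule of Definition~\ref{def_r},
  and $\Cs \Ts x y \to_R x$ by the second, since $\Ts \ne \Fs$ by
  Lemma~\ref{lem_normal}. Also $\Cs z x x \to_R x$, by the first rule
  if $z = \Fs$ and by the second otherwise.

  For the other inclusion, Lemma~\ref{lem_normal} gives
  $\Cs z x y \to_\CLC^* \Cs \Fs x y \to_\CLC y$ if $z = \Fs$, and
  $\Cs z x y \to_\CLC^* \Cs \Ts x y \to_\CLC x$ if $z = \Ts$. If
  $x = y$ then $\Cs z x y \to_\CLC x$ by Lemma~\ref{lem_conv}.
\end{proof}

The next lemma is a case of the standard confluence theorem for
orthogonal systems with stable conditions, which~\cite{Czajka2017}
quotes from~\cite{Terese2003}. For completeness we prove it by the
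method of Tait and Martin-L\"of, in Takahashi's
form~\cite{Takahashi1995}.

\begin{lemma}\label{lem_r_confluent}
  The relation~$\to_R$ is confluent.
\end{lemma}

\begin{proof}
  In this proof ``redex'' means $R$-redex. A redex has the form
  $c\, t_1 \ldots t_n$, where~$n$ is determined by the constant~$c$.
  Exactly one rule applies to it, and we write $\rho(t_1,\ldots,t_n)$
  for the contractum, $\rho$ being the right side of that rule. If
  $t_i = t_i'$ for all~$i$, then $c\, t_1' \ldots t_n'$ is a redex for
  the same rule, since the conditions respect~$=$.

  Let~$\pto$ be the least relation such that
  \begin{enumerate}
  \item $a \pto a$ for every atom~$a$;
  \item $s t \pto s' t'$ if $s \pto s'$ and $t \pto t'$;
  \item $c\, t_1 \ldots t_n \pto \rho(t_1',\ldots,t_n')$ if
    $c\, t_1 \ldots t_n$ is a redex for a rule with right side~$\rho$,
    and $t_i \pto t_i'$ for all~$i$.
  \end{enumerate}
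  Then ${\to_R} \subseteq {\pto} \subseteq {\to_R^*}$. In particular,
  $t \pto t'$ implies $t = t'$, by Lemmas~\ref{lem_between}
  and~\ref{lem_conv}. Define~$t^\bullet$ by $a^\bullet \equiv a$ for
  atoms,
  $(c\, t_1 \ldots t_n)^\bullet \equiv
  \rho(t_1^\bullet,\ldots,t_n^\bullet)$ for redexes, and
  $(s t)^\bullet \equiv s^\bullet t^\bullet$ for all other
  applications.

  We show by induction on~$t$ that $t \pto t'$ implies
  $t' \pto t^\bullet$. For an atom this is clear. If~$t$ is an
  application but not a redex, then $t \pto t'$ comes from clause~2,
  and we use the inductive hypothesis and clause~2. Now let
  $t \equiv c\, t_1 \ldots t_n$ be a redex. No term
  $c\, t_1 \ldots t_k$ with $k < n$ is a redex, so~$t'$ is either
  $c\, t_1' \ldots t_n'$ or $\rho(t_1',\ldots,t_n')$, where
  $t_i \pto t_i'$ for all~$i$. By the inductive hypothesis
  $t_i' \pto t_i^\bullet$. In the first case~$t'$ is a redex for the
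  same rule as~$t$, because $t_i = t_i'$, and clause~3 gives
  $t' \pto t^\bullet$. In the second case $t' \pto t^\bullet$ follows
  by applying clause~2 along the structure of~$\rho$.

  Thus~$\pto$ has the diamond property. Its transitive closure
  is~$\to_R^*$, so~$\to_R$ is confluent.
\end{proof}

\begin{theorem}
  Both~$\CLC$ and~$\CLCp$ are confluent. Indeed, any two terms
  convertible in either system have a common reduct in~$\CLC$.
\end{theorem}

\begin{proof}
  Let~$s$ and~$t$ be convertible in~$\CLC$ or in~$\CLCp$. They are
  convertible in~$\CLCz$ by Lemma~\ref{lem_conv}, and hence in~$R$ by
  Lemma~\ref{lem_between}. By Lemma~\ref{lem_r_confluent} they have a
  common $R$-reduct. By Lemma~\ref{lem_between} it is a common reduct
  in~$\CLC$, and therefore also in~$\CLCp$.
\end{proof}

\end{document}
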